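\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ex}[definition]{Example}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}

\renewcommand{\labelenumi}{\textup{\alph{enumi})}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cf}{\textit{cf.}\ }
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Laplacians for generalised smooth distributions via integration by parts\footnote{AMS subject classification: 58J60, 35H10. Secondary 53C17, 58A30. Keywords: smooth distribution, singular foliation, horizontal Laplacian, resolvent, hypoellipticity.}}

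\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Kordyukov constructed Riemannian metrics and horizontal Laplacians for distributions of non-constant rank. On a compact manifold, they proved essential self-adjointness and, if the distribution generates a singular foliation, longitudinal hypoellipticity. We give simpler proofs of these theorems in full generality. The estimates come from integration by parts in Sobolev norms of integer order. The spectral theorem then yields the subelliptic estimates and the regularity of solutions together, for all real orders. No commutators of pseudodifferential operators occur.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Before a geometric Laplacian can be used in spectral theory, two questions have to be answered: whether it is essentially self-adjoint, and how much regularity its resolvent gains. On a compact Riemannian manifold, ellipticity settles both. The Laplacian of a distribution differentiates in some directions only, and the number of these directions may jump from point to point. Any further regularity has to come from Lie brackets. So it should be measured along the involutive module $\cU(\cD)$ which the distribution $\cD$ generates.

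For distributions of constant rank, both questions were answered by Kordyukov \cite{YK}, who used the pseudodifferential calculus of Androulidakis and Skandalis \cite{AS2} for singular foliations. Androulidakis and Kordyukov \cite{AK1} removed the assumption on the rank; see also their survey in \cite{AK2}. They construct a metric by means of minimal local presentations. Self-adjointness is derived from Chernoff's theorem \cite{Chernoff} on symmetric hyperbolic systems, the IMS localization formula and the Kato--Rellich theorem. For hypoellipticity, \cite{AK1} supplies two lemmas and refers for the rest to \cite{YK}, where Kohn's proof \cite{Kohn} of H\"ormander's theorem \cite{Hormander} is carried out inside the longitudinal calculus. This requires a commutator theorem for that calculus, and an expansion of the commutators of the Laplacian with operators of arbitrary real order. We know of no other proof of longitudinal hypoellipticity in this generality.

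In the bracket generating case several methods are available (\cf the survey \cite{Bramanti}), and some of them avoid pseudodifferential operators. One example is \cite{BB}, for Carnot groups. The closest to the present article is that of ter Elst and Robinson \cite{ER} on $\R^d$. They obtain self-adjointness and the invariance of Sobolev spaces from an energy inequality and a dense range property in integer order, and we use these two ingredients as well. Their gain of regularity, which is optimal, rests on estimates for flows and for double commutators with fractional powers of the Euclidean Laplacian. Here a single inequality for vector fields takes the place of those estimates.

\subsection*{Methods and results}

We prove the three main theorems of \cite{AK1}. The definitions are those of \cite{AK1}, and are recalled in the text.

\medskip
\textbf{Theorem A} \textit{Every smooth distribution $(M,\cD)$ carries a Riemannian metric.}
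\medskip

The metric is given by one formula on the dual fibers, and every metric is given by such a formula. It follows that the horizontal Laplacian associated with any metric and any positive smooth density $\mu$ is globally a sum of squares, $\Delta_\cD=\sum X_j^*X_j$. So no localization is needed afterwards. Now let $M$ be compact.

\medskip
\textbf{Theorem B} \textit{The closure in $L^2(M,\mu)$ of $\Delta_\cD|_{C^\infty(M)}$ is self-adjoint.}

\medskip
\textbf{Theorem C} \textit{Suppose that $\cF=\cU(\cD)$ is a foliation. There is $\epsilon>0$ such that the following holds for every $s\in\R$. If $u\in H^{-\infty}(\cF)$ and $\Delta_\cD u\in H^s(\cF)$, then $u\in H^{s+\epsilon}(\cF)$ and}
\[
\|u\|_{s+\epsilon}^2\le C_s\big(\|\Delta_\cD u\|_s^2+\|u\|_s^2\big).
\]

The proofs start from the observation that the vector fields of a foliation are skew-symmetric, up to bounded terms, for its Sobolev inner product of any integer order $m\ge0$. From there we proceed as follows.
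\begin{enumerate}
\item One integration by parts gives an energy inequality. By elliptic regularization, $\Delta_\cD+c$ has dense range for large $c$. This proves Theorem B.
\item Three integrations by parts give an inequality for the bracket of two vector fields (Lemma \ref{lem:bracket}). Iterating it, we find $\theta>0$ such that the resolvent $G=(\Delta_\cD+c)^{-1}$ satisfies, for large $c$,
\[
\|Gf\|_{m+1}\le C\,\|f\|_m^{\theta}\,\|f\|_{m+1}^{1-\theta}.
\]
\item Since $G$ is self-adjoint, this one inequality implies that $G$ maps $H^s(\cF)$ to $H^{s+\epsilon}(\cF)$ whenever $|s|\le m$ and $0<\epsilon<\theta$. Both assertions of Theorem C are then read off from $u=G(\Delta_\cD+c)u$.
\end{enumerate}

Several of the devices are classical. Elliptic regularization with a large term of order zero goes back to Oleinik \cite{Oleinik} and Kohn--Nirenberg \cite{KN}. The idea of pairing a bracket with itself, and the induction which halves the exponent at each bracket, are Kohn's \cite{Kohn}. The dyadic summation in step c) is a standard argument of real interpolation (\cf \cite{BL}). The simplification comes from running Kohn's induction in multiplicative form, in integer norms, and from passing to fractional orders only once, for a bounded self-adjoint operator.

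Apart from basic Hilbert space theory, we quote two things. The first is the solvability of positive elliptic equations on a compact manifold. The second is a list of three basic properties of the longitudinal calculus (\S\ref{sec:scale}). We need these only because the spaces $H^s(\cF)$ in Theorem C are defined through that calculus, and none of them involves $\cD$.

\medskip
\textbf{Notation:} Manifolds have no boundary. We write $\cX(M)$ for the module of real vector fields on $M$ and $\cX_c(M)$ for those with compact support. Both $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$, with $C$ independent of the functions being estimated. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Smooth distributions}

This section fixes the terminology, which is taken from \cite{AS1} and \cite{AK1}.

\subsection{Modules of vector fields}

Let $\cD$ be a $C^\infty(M)$-submodule of $\cX_c(M)$. Its restriction $\cD|_U$ to an open set $U$ is spanned by the fields $fX$ with $f\in C_c^\infty(U)$ and $X\in\cD$. After extension by zero, it consists of the elements of $\cD$ supported in $U$.

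\begin{definition}
The module $\cD$ is a \emph{smooth distribution} if each point has a neighbourhood $U$ such that $\cD|_U=\sum_k C_c^\infty(U)\,Y_k$ for finitely many vector fields $Y_k$. If moreover $[\cD,\cD]\subseteq\cD$, it is a \emph{foliation}.
\end{definition}

The smallest submodule of $\cX_c(M)$ which contains $\cD$ and is closed under brackets is denoted $\cU(\cD)$. The \emph{fiber} of a smooth distribution at $x$ is the finite dimensional space $\cD_x=\cD/I_x\cD$, where $I_x$ is the ideal of functions vanishing at $x$. We write $[X]_x$ for the class of $X$. If $x\notin\supp X$, then $X=fX$ for some $f\in I_x$, so $[X]_x=0$.

\subsection{Local presentations}

\begin{definition}
A \emph{local presentation} of $\cD$ over an open set $U$ is a vector bundle $E\to U$ with a bundle map $\rho:E\to TU$ such that $\rho(\Gamma_cE)=\cD|_U$.
\end{definition}

Local generators provide a local presentation near every point, with $E$ trivial. A local presentation remains one when restricted to a smaller open set. For $y\in U$ it induces a linear surjection
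\[
\widehat\rho_y:E_y\to\cD_y,\qquad \widehat\rho_y(\sigma(y))=[\rho(\sigma)]_y\quad(\sigma\in\Gamma_cE),
\]
whose transpose we denote $\widehat\rho_y^{\,*}:\cD_y^*\to E_y^*$.

\section{The Riemannian structure}

Here we describe the Riemannian metrics on a distribution by global generators, and prove Theorem A.

\subsection{Metrics and generating families}

\begin{definition}\label{dfn:metric}
A \emph{Riemannian metric} on $(M,\cD)$ is a family of inner products on the fibers $\cD_x$ with the following property. Near each point there is a local presentation $(E,\rho)$, with a smooth Euclidean structure on $E$, for which all the maps $\widehat\rho_y$ are Riemannian submersions. This means that all the maps $\widehat\rho_y^{\,*}$ are isometric.
\end{definition}

By a \emph{generating family} we mean a family $(X_j)$ in $\cD$, with locally finite supports, which generates $\cD$ as a $C^\infty(M)$-module. On a compact manifold we discard the zero fields, and the family is finite. The next lemma adapts the usual construction of a Parseval frame for a vector bundle (\cf \cite{FL}).

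\begin{lemma}\label{lem:frame}
Every smooth distribution has a generating family $(X_j)$. If a Riemannian metric is given, the family can be chosen so that
\begin{equation}\label{eq:parseval}
|\xi|^2=\sum_j\langle\xi,[X_j]_x\rangle^2\qquad\text{for all }x\in M,\ \xi\in\cD_x^*.
\end{equation}
\end{lemma}

\begin{proof}
Take a locally finite open cover $(U_\alpha)$ with local presentations $(E_\alpha,\rho_\alpha)$, frames $(e_{\alpha k})_k$ of $E_\alpha$, and functions $\varphi_\alpha\in C_c^\infty(U_\alpha)$ such that $\sum\varphi_\alpha^2=1$. Put $X_{\alpha k}=\rho_\alpha(\varphi_\alpha e_{\alpha k})\in\cD$. For $X\in\cD$, only finitely many of the fields $\varphi_\alpha X$ are non-zero, and each equals $\rho_\alpha(\sum_kf_{\alpha k}e_{\alpha k})$ for some $f_{\alpha k}\in C_c^\infty(U_\alpha)$. Hence $X=\sum\varphi_\alpha^2X=\sum f_{\alpha k}X_{\alpha k}$.

If a metric is given, choose the presentations as in Definition \ref{dfn:metric} and the frames orthonormal. Then $\sum_k\langle\xi,[X_{\alpha k}]_x\rangle^2=\varphi_\alpha(x)^2|\xi|^2$. Summing over $\alpha$ gives \eqref{eq:parseval}.
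\end{proof}

\subsection{Construction of a metric}

\begin{proof}[Proof of Theorem A]
Choose a generating family and take \eqref{eq:parseval} as a definition. The sum is finite and the classes $[X_j]_x$ span $\cD_x$. So we obtain an inner product on $\cD_x^*$, hence on $\cD_x$.

Let $U$ be open and relatively compact, and let $J$ be the finite set of those $j$ for which $\supp X_j$ meets $U$. The bundle $U\times\R^J$, with $\rho(y,\lambda)=\sum_{j\in J}\lambda_jX_j(y)$, is a local presentation. We have $\widehat\rho_y^{\,*}\xi=(\langle\xi,[X_j]_y\rangle)_{j\in J}$. By \eqref{eq:parseval}, this map is isometric for the standard inner product of $\R^J$.
\end{proof}

\section{The horizontal Laplacian as a sum of squares}

From now on we fix an arbitrary Riemannian metric on $(M,\cD)$, a generating family satisfying \eqref{eq:parseval}, and a positive smooth density $\mu$. The formal adjoint of a vector field is $X^*=-X-\dv_\mu X$.

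A section $x\mapsto\omega(x)\in\cD_x^*$ is \emph{smooth} if, near each point, $y\mapsto\widehat\rho_y^{\,*}\omega(y)$ is smooth for some local presentation. In that case the function $\omega(X):x\mapsto\langle\omega(x),[X]_x\rangle$ is smooth for every $X\in\cD$, since locally $X=\rho(\sigma)$ and $\omega(X)=\langle\widehat\rho^{\,*}\omega,\sigma\rangle$.

\begin{definition}
The \emph{horizontal differential} of $u\in C_c^\infty(M)$ is the smooth section $d_\cD u$ given by $(d_\cD u)(X)=Xu$. The \emph{horizontal Laplacian} is $\Delta_\cD=d_\cD^*d_\cD$, where $d_\cD^*$ is the formal adjoint with respect to the metric and $\mu$.
\end{definition}

\begin{prop}\label{prop:sum}
The adjoint $d_\cD^*$ exists, and $\Delta_\cD=\sum_jX_j^*X_j$.
\end{prop}

\begin{proof}
Let $\omega$ be a smooth section with compact support. Polarizing \eqref{eq:parseval} gives $\langle\omega,d_\cD u\rangle=\sum_j\omega(X_j)\,X_ju$ at each point. Integrating, we find $d_\cD^*\omega=\sum_jX_j^*(\omega(X_j))$. Now take $\omega$ to be a horizontal differential.
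\end{proof}

\section{Analytic properties of the Laplacian}

In this section $M$ is compact and operators act on complex valued functions. We write $\Delta=\Delta_\cD$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2=L^2(M,\mu)$.

\subsection{Integration by parts along a foliation}\label{sec:parts}

Let $\cF$ be any foliation containing $\cD$, for instance $\cX(M)$. Choose generators $Z_1,\dots,Z_p$ of $\cF$ and let $Z_0$ be the identity operator. For an integer $m\ge0$ and $u,v\in C^\infty(M)$, put
\[
(u,v)_m=\sum_{I\in\{0,\dots,p\}^m}(Z_Iu,Z_Iv),\qquad |u|_m=(u,u)_m^{1/2},
\]
where $Z_I=Z_{i_1}\cdots Z_{i_m}$. Thus $|u|_0=\|u\|$ and
\begin{equation}\label{eq:rec}
|u|_{m+1}^2=\sum_{i=0}^p|Z_iu|_m^2.
\end{equation}
Let $T$ be a product of smooth functions and at most $m$ elements of $\cF$. By the Leibniz rule, $T$ is a combination of the $Z_I$ with smooth coefficients, so $\|Tu\|\lesssim|u|_m$. In particular, multiplication by a smooth function is bounded for $|\cdot|_m$, and $|Zu|_m\lesssim|u|_{m+1}$ for $Z\in\cF$.

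\begin{lemma}\label{lem:parts}
For $Z\in\cF$ and $u,v\in C^\infty(M)$ we have
\[
(Zu,v)_m=-(u,Zv)_m+O(|u|_m|v|_m).
\]
\end{lemma}

\begin{proof}
The sum $(Z_IZu,Z_Iv)+(Z_Iu,Z_IZv)$ equals
\[
([Z_I,Z]u,Z_Iv)+(Z_Iu,[Z_I,Z]v)+((Z+Z^*)Z_Iu,Z_Iv).
\]
Here $Z+Z^*$ is a function. Since $\cF$ is involutive, $[Z_I,Z]=\sum_kZ_{i_1}\cdots[Z_{i_k},Z]\cdots Z_{i_m}$ is a sum of products of at most $m$ elements of $\cF$.
\end{proof}

\begin{lemma}\label{lem:energy}
Fix $V_1,\dots,V_l\in\cF$ and $m\ge0$. There is $c_0\ge1$ such that, for all $c\ge c_0$ and $t_1,\dots,t_l\in[0,1]$, the operator $A=c+\sum_kt_kV_k^*V_k$ satisfies
\[
\Big(|u|_m^2+\sum_kt_k|V_ku|_m^2\Big)^{1/2}\le2\,|Au|_m,\qquad u\in C^\infty(M).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:parts}, $(V_k^*V_ku,u)_m=|V_ku|_m^2+O(|V_ku|_m|u|_m)$. The real part is therefore at least $\frac12|V_ku|_m^2-C|u|_m^2$. Put $c_0=lC+1$, and let $S$ be the left hand side of the required inequality. Then $S^2\le2\re(Au,u)_m\le2|Au|_m\,S$.
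\end{proof}

\subsection{Essential self-adjointness}

We use the following classical fact (\cf \cite[Ch.~III, \S5]{LM}). On a compact manifold, a formally self-adjoint elliptic differential operator which is injective on $C^\infty(M)$ maps $C^\infty(M)$ onto itself.

\begin{prop}\label{prop:dense}
Let $m\ge0$. For all sufficiently large $c$, the space $(\Delta+c)C^\infty(M)$ is dense in $C^\infty(M)$ for the norm $|\cdot|_m$.
\end{prop}

\begin{proof}
The norm $|\cdot|_m$ of $\cX(M)$ dominates that of $\cF$, so we may assume $\cF=\cX(M)$. Put $L=\sum_{i=1}^pZ_i^*Z_i$. For $c\ge1$ and $0<t\le1$, the operator $\Delta+c+tL$ is elliptic, formally self-adjoint and injective. So, given $f\in C^\infty(M)$, there is $u_t\in C^\infty(M)$ with $(\Delta+c+tL)u_t=f$. If $c$ exceeds a constant independent of $t$ and $f$, then Lemma \ref{lem:energy} gives $|u_t|_{m+2}\le2|f|_{m+2}$. Hence
\[
|f-(\Delta+c)u_t|_m=t\,|Lu_t|_m\le Ct\,|f|_{m+2}\longrightarrow0\qquad(t\to0).\qedhere
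\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Proposition \ref{prop:dense} with $\cF=\cX(M)$ and $m=0$. The symmetric operator $\Delta+c\ge1$ has dense range in $L^2$, so its closure is surjective. A surjective symmetric operator is self-adjoint.
\end{proof}

\subsection{Longitudinal hypoellipticity}

For the rest of the article, we assume that $\cF=\cU(\cD)$ is a foliation. We call $[X_{j_1},[X_{j_2},\dots,X_{j_k}]\cdots]$ a \emph{bracket of length $k$}. By the Jacobi and Leibniz rules, the module generated by all these brackets is involutive, so it equals $\cF$. Since $\cF$ is finitely generated, finitely many brackets suffice. We take them as the generators $Z_1,\dots,Z_p$ of \S\ref{sec:parts}, let $r\ge1$ be a bound for their lengths, and put
\[
\theta=2^{1-r}.
\]
We will prove Theorem C for every $\epsilon$ with $0<\epsilon<\theta$.

\subsubsection{The longitudinal Sobolev spaces}\label{sec:scale}

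Let $\Psi^a(\cF)$, $a\in\R$, be the classes of longitudinal pseudodifferential operators of \cite{AS2}, acting on $C^\infty(M)$ as in \cite[\S3]{YK}. Such an operator is \emph{longitudinally elliptic} if its principal symbol, a function on $\bigsqcup_x(\cF_x^*\setminus0)$, is invertible. For each $s$ one fixes a formally self-adjoint, longitudinally elliptic $\Lambda_s\in\Psi^s(\cF)$. For $s\ge0$ one defines
\[
H^s=H^s(\cF)=\{u\in L^2:\Lambda_su\in L^2\},\qquad\|u\|_s^2=\|\Lambda_su\|^2+\|u\|^2,
\]
and $H^{-s}$ is the dual of $H^s$. These spaces decrease with $s$, with continuous inclusions, and $H^0=L^2$. Their union is $H^{-\infty}(\cF)$. We quote three properties from \cite[\S3]{YK} (\cf \cite[Thms. 3.15, 4.2, 5.3]{AS2}).
\begin{itemize}
\item[(P1)] We have $\Psi^a(\cF)\Psi^b(\cF)\subseteq\Psi^{a+b}(\cF)$, and principal symbols multiply. Each $Z\in\cF$ belongs to $\Psi^1(\cF)$, with symbol $i\langle\xi,[Z]_x\rangle$.
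\item[(P2)] A longitudinally elliptic $P\in\Psi^a(\cF)$ has a parametrix: there is $Q\in\Psi^{-a}(\cF)$ such that $R=1-QP$ lies in $\Psi^b(\cF)$ for all $b$.
\item[(P3)] Every $P\in\Psi^a(\cF)$ acts boundedly from $H^s$ to $H^{s-a}$, for all $s$.
\end{itemize}
In particular, $\Delta=-\sum_j\big(X_j^2+(\dv_\mu X_j)X_j\big)$ is bounded from $H^s$ to $H^{s-2}$. Our only other use of the calculus is the following lemma, proved by the usual parametrix arguments.

\begin{lemma}\label{lem:scale}
\begin{enumerate}
\item The space $C^\infty(M)$ is dense in $H^s$ for every $s\in\R$.
\item For each integer $m\ge0$ we have $\|u\|_m\asymp|u|_m$ on $C^\infty(M)$.
\item For each integer $q\ge1$ there is a self-adjoint operator $B\ge1$ in $L^2$ such that, for all $s\in\frac1q\Z$, we have $\dom B^s=H^s\cap L^2$ and $\|u\|_s\asymp\|B^su\|$ on this space.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $s\ge0$ and $u\in H^s$, write $u=Q\Lambda_su+Ru$ as in (P2). The operators $Q$ and $R$ preserve $C^\infty(M)$ and are bounded from $L^2$ to $H^s$. So it suffices to approximate $\Lambda_su$ and $u$ in $L^2$ by smooth functions. Negative orders follow, because $L^2$ is dense in $H^{-s}$ by duality.

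b) By (P1) and (P3), $|u|_m\lesssim\|u\|_m$. The operator $\sum_{i=1}^pZ_i^2$ is longitudinally elliptic, since the classes $[Z_i]_x$ span $\cF_x$. So $u=\sum_{i=1}^p(QZ_i)Z_iu+Ru$ with $QZ_i\in\Psi^{-1}(\cF)$. This gives $\|u\|_{m+1}\lesssim\sum_{i=0}^p\|Z_iu\|_m$, and we conclude by \eqref{eq:rec} and induction.

c) Let $\Lambda$ be the operator $\Lambda_{1/q}$ with domain $H^{1/q}$. By the definition of $H^{1/q}$, it is the adjoint of its restriction to $C^\infty(M)$. By a), it is also the closure of this restriction. So $\Lambda$ is self-adjoint. For $u\in L^2$ and $t\ge0$, (P2) and (P3) show that $\Lambda_{1/q}u\in H^t$ if and only if $u\in H^{t+1/q}$. By induction, $\dom\Lambda^k=H^{k/q}$ for all integers $k\ge0$. Put $B=(1+|\Lambda|)^q$. The equivalence of norms follows from the closed graph theorem for $s\ge0$, and then by duality for $s<0$.
\end{proof}

\subsubsection{Estimates of integer order}

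The gain of regularity comes from the next lemma.

\begin{lemma}\label{lem:bracket}
Let $X,Y\in\cF$ and let $m\ge0$ be an integer. For $u\in C^\infty(M)$ we have
\[
|[X,Y]u|_m^2\lesssim\big(|Xu|_m+|Yu|_m\big)\big(|Xu|_{m+1}+|u|_{m+1}\big).
\]
\end{lemma}

\begin{proof}
Put $Z=[X,Y]$, and write $\equiv$ for equality up to $O\big((|Xu|_m+|Yu|_m)\,|u|_{m+1}\big)$. The fields $Y$, $Z$, $[X,Z]$ and $[Y,Z]$ lie in $\cF$, so each of them sends $u$ to a function whose norm $|\cdot|_m$ is $O(|u|_{m+1})$. Using Lemma \ref{lem:parts} three times, we get
\begin{align*}
(XYu,Zu)_m&\equiv-(Yu,XZu)_m\equiv-(Yu,ZXu)_m,\\
(YXu,Zu)_m&\equiv-(Xu,YZu)_m\equiv-(Xu,ZYu)_m\equiv(ZXu,Yu)_m.
\end{align*}
Subtracting gives $|Zu|_m^2\equiv-2\re(ZXu,Yu)_m$. Finally, $|ZXu|_m\lesssim|Xu|_{m+1}$.
\end{proof}

Notice that the extra derivative never falls on $Yu$. This is what allows us to iterate the lemma, with $X$ in $\cD$ and $Y$ a long bracket.

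\begin{ex}
For the Grushin fields $X=\partial_x$, $Y=x\partial_y$ and $u\in C_c^\infty(\R^2)$, the computation with $m=0$ has no error terms. It gives $\|\partial_yu\|^2\le2\|x\partial_yu\|\,\|\partial_x\partial_yu\|$, which is Heisenberg's uncertainty inequality for $\partial_yu$.
\end{ex}

By Theorem B, for $c\ge1$ the closure of $\Delta+c$ has a bounded self-adjoint inverse on $L^2$, which we denote $G$.

\begin{prop}\label{prop:mult}
Let $m\ge0$ be an integer. For all sufficiently large $c$, the operator $G$ preserves $H^{m+1}$ and
\begin{equation}\label{eq:mult}
\|Gf\|_{m+1}\lesssim\|f\|_m^{\theta}\,\|f\|_{m+1}^{1-\theta},\qquad f\in H^{m+1}.
\end{equation}
\end{prop}

\begin{proof}
First let $f=(\Delta+c)u$ with $u\in C^\infty(M)$. For large $c$, Lemma \ref{lem:energy} gives
\[
|u|_n\le2|f|_n\quad\text{and}\quad|X_ju|_n\le2|f|_n\qquad(n=m,\ m+1).
\]
Put $N_k=|f|_m^{2^{1-k}}|f|_{m+1}^{1-2^{1-k}}$. Then $|f|_m=N_1\le N_2\le\cdots$ and $N_{k+1}^2=N_k|f|_{m+1}$. We claim that $|Yu|_m\lesssim N_k$ for every bracket $Y$ of length $k$. This is known for $k=1$. If it holds for $Y$, then Lemma \ref{lem:bracket} gives
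\[
|[X_j,Y]u|_m^2\lesssim(N_1+N_k)\,|f|_{m+1}\le2N_{k+1}^2,
\]
which proves the claim. By \eqref{eq:rec} we obtain $|u|_{m+1}\lesssim N_r$. In view of Lemma \ref{lem:scale} b), this is \eqref{eq:mult} for our $f$.

By Proposition \ref{prop:dense} and Lemma \ref{lem:scale}, for large $c$ every $f\in H^{m+1}$ is a limit in $H^{m+1}$ of functions $f_\nu\in(\Delta+c)C^\infty(M)$. By the case just treated, $(Gf_\nu)$ is a Cauchy sequence in $H^{m+1}$. Its limit in $L^2$ is $Gf$. So $Gf\in H^{m+1}$, and \eqref{eq:mult} passes to the limit.
\end{proof}

\subsubsection{Proof of Theorem C}

Fix $\epsilon$ with $0<\epsilon<\theta$. It remains to pass from \eqref{eq:mult} to real orders.

\begin{lemma}\label{lem:real}
Let $m$ and $c$ be as in Proposition \ref{prop:mult}. For every real $s$ with $|s|\le m$ we have $\|Gf\|_{s+\epsilon}\lesssim\|f\|_s$ on $C^\infty(M)$.
\end{lemma}

\begin{proof}
Choose $q$ with $\epsilon+2/q<\theta$, and take $B$ as in Lemma \ref{lem:scale} c). Round $s$ down and $s+\epsilon$ up to elements $a$ and $b$ of $\frac1q\Z$. Then $|a|\le m$ and $0<b-a<\theta$, and it suffices to prove $\|B^bGf\|\lesssim\|B^af\|$.

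For $j\ge0$, let $\Pi_j$ be the spectral projection of $B$ for the interval $[2^j,2^{j+1})$. Applying \eqref{eq:mult} on the range of $\Pi_j$, we get, uniformly in $i$ and $j$,
\[
\|\Pi_iG\Pi_j\|\lesssim2^{-(m+1)i}\,2^{(m+1-\theta)j}.
\]
For $i\ge j$ the right hand side is at most $2^{-m(i-j)-\theta i}$, because $\theta\le1$. Since $\Pi_jG\Pi_i$ is the adjoint of $\Pi_iG\Pi_j$, it follows that
\[
\|\Pi_iG\Pi_j\|\lesssim2^{-m|i-j|-\theta\max(i,j)}\qquad\text{for all }i,j\ge0.
\]
Moreover $bi-aj=(b-a)i+a(i-j)\le(b-a)\max(i,j)+m|i-j|$. Therefore
\[
\|B^bGf\|\lesssim\sum_{i,j\ge0}2^{bi-aj}\,\|\Pi_iG\Pi_j\|\,\|B^af\|
\lesssim\sum_{i,j\ge0}2^{-(\theta-b+a)\max(i,j)}\,\|B^af\|,
\]
and the last series converges.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $u\in H^t$ and $\Delta u\in H^s$. Choose an integer $m\ge\max(|s|,2-t)$, and then $c$ as in Proposition \ref{prop:mult}. By Lemma \ref{lem:real} and the density of $C^\infty(M)$, the operator $G$ extends to $H^{-m}$, and this extension maps $H^\sigma$ boundedly to $H^{\sigma+\epsilon}$ for all $|\sigma|\le m$. The identity
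\begin{equation}\label{eq:inverse}
v=G(\Delta+c)v
\end{equation}
holds for $v\in C^\infty(M)$. By continuity it holds for all $v\in H^{2-m}$, in particular for $v=u$.

Put $\sigma=\min(s,t)$, so that $|\sigma|\le m$. Then $(\Delta+c)u\in H^\sigma$, and \eqref{eq:inverse} gives $u\in H^{\sigma+\epsilon}$. We repeat this with $\sigma+\epsilon$ in place of $t$, keeping $m$ and $c$. After finitely many steps $\sigma=s$, so $u\in H^{s+\epsilon}$.

Now that $u\in H^s$, we may take $t=s$, so that $m$ and $c$ depend on $s$ alone. Then \eqref{eq:inverse} gives $\|u\|_{s+\epsilon}\lesssim\|\Delta u\|_s+c\|u\|_s$, which is the subelliptic estimate.
\end{proof}

\begin{remark}
Theorem C, as stated in \cite{AK1}, asks only for some $\epsilon>0$ independent of $s$. Our range $\epsilon<2^{1-r}$ is not optimal: for $\cF=\cX(M)$, Rothschild and Stein \cite{RS} obtain $\epsilon=2/r$. A remark in \cite{AK1} also mentions an analogue of Theorem C for multipliers of the foliation $C^*$-algebra, which we have not considered here.
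\end{remark}

\end{document}
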